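\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\m}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\initial}{in}

\title{Smoothable Algebras with Hilbert Function $(1,d,3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In each embedding dimension $d\geq 4$, the shortest algebras which are not limits of distinct points have Hilbert function $(1,d,3)$. Such an algebra is given by a net of quadrics. Cartwright, Erman, Velasco and Viray found the equation of the smoothable ones for $d=4$ and asked for the conditions in general. We give these conditions for every $d$ when the net contains a nonsingular quadric. Writing the net as $(\one,X,Y)$, the algebra is smoothable if and only if $[X,Y]$ has rank at most $2$ and a second explicit matrix has rank at most $11$. For $d\leq 11$ we decide smoothability with no hypothesis on the net.

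We also show that these algebras meet the smoothable component of the Hilbert scheme of $d+4$ points in $\mathbb A^d$ along a divisor exactly when $d\geq 11$, and we obtain equations for that component near the general point of the intersection.
\end{abstract}
\maketitle

\section{Introduction}

Let $H^d_n$ be the Hilbert scheme of $n$ points in $\mathbb A^d$, and let $R^d_n\subset H^d_n$ be the closure of the locus of reduced subschemes. An algebra is \emph{smoothable} if it is the coordinate ring of a point of $R^d_n$. The basic problem is to recognize these algebras from their multiplication tables. For each $d\geq4$ it first arises at $n=d+4$: a nonsmoothable algebra of embedding dimension $d$ and minimal length is local with Hilbert function $(1,d,3)$ \cite[Theorem 1.3]{EV}. This paper determines the smoothable members of that family, under a hypothesis which is unnecessary for $d\leq 11$.

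Throughout, $k$ is algebraically closed of characteristic $0$, $d\geq 4$ and $n=d+4$. A \emph{net} is a triple $q=(q_0,q_1,q_2)$ of symmetric bilinear forms on $U=k^d$. It defines a graded algebra $A_q=k\oplus U\oplus k^3$ with multiplication $q\colon U\times U\to k^3$, and every local algebra with Hilbert function $(1,d,3)$ has this form. The net is \emph{regular} if some linear combination of the $q_i$ is nondegenerate, and \emph{singular} otherwise. In suitable bases of $U$ and $k^3$, a regular net is a triple of symmetric matrices $(\one,X,Y)$.

\begin{thm}\label{thm:main}
Let $q=(\one,X,Y)$ and put $C=XY-YX$. Then $A_q$ is smoothable if and only if both of the following hold:
\begin{enumerate}
\item $C$ has rank at most $2$;
\item the $d\times 6d$ matrix $\begin{pmatrix}C&XC&YC&X^2C&XYC&Y^2C\end{pmatrix}$ has rank at most $11$.
\end{enumerate}
\end{thm}

The general algebra with Hilbert function $(1,d,3)$ is not smoothable \cite{IE,Sha,EV}, and for at most $10$ points these algebras account for all the nonsmoothable components of the Hilbert scheme \cite{CEVV,GKS}. Condition (1) says that the skew-symmetric matrix
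\[
\omega_q=\begin{pmatrix}0&q_0&-q_1\\-q_0&0&q_2\\q_1&-q_2&0\end{pmatrix}
\]
has rank at most $2d+2$. Cartwright, Erman, Velasco and Viray proved that this characterizes smoothability when $d=4$. They conjectured that it is necessary for all $d$, noted that it cannot always be sufficient, and asked for the missing conditions \cite[Section 7]{CEVV}. Erman and Velasco proved necessity. With a computer calculation they also proved sufficiency for $d\leq 8$, and for regular nets with $d\leq11$, and they showed that sufficiency fails for $d\geq 12$ \cite[Theorems 1.2 and 1.4]{EV}. Condition (2) is the missing condition. Geometrically, it asks that the rank two bundle on $\mathbb P^2$ which Barth attaches to the net have a section after twisting by $\cO(2)$.

Our method is to replace $d+4$ points in $\mathbb A^d$ by their Gale transform \cite{EP}, which lies in the plane; Stevens \cite{Ste} uses this transform to obstruct smoothings of curve singularities. We encode the planar points by two commuting symmetric matrices, as in the theory of commuting extensions \cite{Str,DST}. Condition (2) then becomes a relation of degree two in $X$ and $Y$. The main step shows that every such relation deforms to a general one, from which the points can be recovered.

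A separate dimension count treats the singular nets and completes the range in which the first condition suffices.

\begin{thm}\label{thm:eleven}
Suppose $d\leq 11$, and let $q$ be any net. Then $A_q$ is smoothable if and only if $\rk\omega_q\leq 2d+2$.
\end{thm}

Let $G\subset H^d_{d+4}$ be the locus of local algebras with Hilbert function $(1,d,3)$, so that $G\cong\mathbb A^d\times\Gr(3,\Sym^2U^*)$. Write $R=R^d_{d+4}$. For $d=4$ the intersection $R\cap G$ is a divisor in $G$ \cite{CEVV}. For large $d$ the roles are reversed.

\begin{thm}\label{thm:dim}
The intersection $R\cap G$ is irreducible, of codimension $\max(1,12-d)$ in $R$.
\end{thm}

Irreducibility and the cases $d\leq 11$ are in \cite{EV}. Our equations also extend from $G$ to the Hilbert scheme. For a net $(\one,X,Y)$ put
\[
L_0=\im[X,Y],\qquad L_{i+1}=L_i+XL_i+YL_i .
\]
The conditions of Theorem~\ref{thm:main} then read $\dim L_0\leq2$ and $\dim L_2\leq 11$. Call a net \emph{simple} if it can be written as $(\one,X,Y)$ so that $X$ and $Y$ have no common eigenvector and $\dim L_1\geq 6$. Let $\Omega\subset H^d_{d+4}$ be the open set of ideals $J$ whose ideal of top degree forms $\initial(J)$ has Hilbert function $(1,d,3)$ and a simple net.

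\begin{thm}\label{thm:equations}
Suppose $d\geq 6$. Then $\Omega$ meets $R\cap G$, and $\Omega\subset R\cup G$ as sets. Moreover, $R\cap\Omega$ is cut out set-theoretically by the pullbacks, along $J\mapsto\initial(J)$, of the equations in Theorem~\ref{thm:main}.
\end{thm}

\begin{remark}
The classification is not complete: we do not decide smoothability for singular nets with $d\geq 12$. That case contains a different problem. By Corollary~\ref{cor:border}, a criterion valid for all nets would compute the border rank of every net of quadrics to within $2$.
\end{remark}

Section~\ref{sec:background} collects the facts we need about nets and symmetric matrices. Section~\ref{sec:gale} describes smoothable nets by commuting matrices, and Section~\ref{sec:relations} studies the relations which these produce. Section~\ref{sec:singular} deals with singular nets, and Section~\ref{sec:lifts} with the algebras which degenerate to a simple net. The theorems above are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:questions} lists some open questions.

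\section{Background}\label{sec:background}

\subsection{Marked algebras}
Let $\Sigma$ be the set of nets $q$ such that $A_q$ is smoothable. It is invariant under $GL(U)\times GL_3$.

A \emph{marked algebra} is a commutative algebra $B$ of dimension $n$ together with three linearly independent functionals $\lambda_0,\lambda_1,\lambda_2$ which vanish on $1$. Let $B_1$ be their common kernel. The forms $q_i(a,b)=\lambda_i(ab)$ descend to the $d$-dimensional space $B_1/k$, and in any basis of that space they give a \emph{net of $B$}. If $\initial(J)$ has Hilbert function $(1,d,3)$, then $B=k[x_1,\dots,x_d]/J$ has a marking with $B_1=\operatorname{span}(1,x_1,\dots,x_d)$, and its net is the net of $\initial(J)$. The following is a form of \cite[Proposition 3.1]{EV}.

\begin{lemma}\label{lem:sigma}
The set $\Sigma$ is closed and irreducible. It is the closure of the set of nets of marked algebras isomorphic to $k^n$.
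\end{lemma}

\begin{proof}
Consider the variety of commutative algebra structures $\mu$ on $k\oplus U\oplus k^3$ with identity $1\in k$. The last three coordinates mark each of them. This gives a morphism $\mu\mapsto q_\mu$ to the space of nets, with section $q\mapsto A_q$. The structures isomorphic to $k^n$ form one orbit of a connected group, and the closure of this orbit is the set of smoothable structures. So $\Sigma$ is closed and lies in the closure of the image of the orbit. Conversely, scaling $U$ by $t$ and $k^3$ by $t^2$ degenerates any $\mu$ to $A_{q_\mu}$, so the image of the orbit lies in $\Sigma$.
\end{proof}

\subsection{The skew form of a net}
In a suitable basis of $k^3$, the matrix $\omega_q$ represents the form $(u\otimes w,u'\otimes w')\mapsto q(u,u')\wedge w\wedge w'$ on $U\otimes k^3$. Its rank is therefore invariant under $GL(U)\times GL_3$.

If $\omega$ is a skew form on $V$ and $L\subset V$ is isotropic, then
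\begin{equation}\label{eq:isotropic}
\rk\omega=2\codim L^\perp+\rk(\omega|_{L^\perp}),
\end{equation}
because the radical of $\omega|_{L^\perp}$ is the sum of $L$ and the radical of $\omega$. Let $z$ be the dimension of the common kernel of $q_0$ and $q_1$, and put
\[
K=\{(u,u')\in U^2: q_0u=q_1u'\},\qquad
\theta\big((u,u'),(v,v')\big)=q_2(u,v')-q_2(u',v).
\]
Applying \eqref{eq:isotropic} to the first block of $\omega_q$ gives
\begin{equation}\label{eq:rank}
\rk\omega_q=2(d-z)+\rk(\theta|_K).
\end{equation}
For $q=(\one,X,Y)$ we have $K=\{(Xu,u)\}$, and so $\rk\omega_q=2d+\rk[X,Y]$.

\subsection{Symmetric matrices}
We will count dimensions by fixing the Jordan type of one matrix. This is a standard device for commuting varieties and moment maps; see \cite{Cho} for the orthogonal and symplectic groups.

\begin{lemma}\label{lem:jordan}
Let $\mathcal X$ be the set of symmetric $m\times m$ matrices of a fixed Jordan type, in which $t$ distinct eigenvalues vary and any other eigenvalue is held at $0$. For $X\in\mathcal X$ and any $C$, the symmetric solutions $Y$ of $[X,Y]=C$ form a set of dimension at most $\binom m2+m+t-\dim\mathcal X$.
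\end{lemma}

\begin{proof}
Let $s$ be the dimension of the space of skew matrices commuting with $X$. Under the trace pairing, this space is dual to the cokernel of the map $Y\mapsto[X,Y]$ from symmetric to skew matrices. So the kernel of that map has dimension $m+s$. The full centralizer of $X$ has dimension $m+2s$, hence $s$ is constant on $\mathcal X$. Similar symmetric matrices are orthogonally similar \cite[Chapter XI]{Gan}, so $\dim\mathcal X\leq t+\binom m2-s$.
\end{proof}

We recover the following known fact; see \cite{BPV}.

\begin{cor}\label{cor:commuting}
Among commuting pairs of symmetric matrices, those whose first member has distinct eigenvalues are dense.
\end{cor}

\begin{proof}
There are $\binom m2$ equations, so every component has dimension at least $\binom m2+2m$. By Lemma~\ref{lem:jordan}, the strata with $t<m$ have smaller dimension.
\end{proof}

\subsection{Bundles on the plane}
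This subsection explains Theorem~\ref{thm:main} and is not used in the proofs. Suppose that $q=(\one,X,Y)$, that $\rk\omega_q=2d+2$, and that $X$ and $Y$ have no common eigenvector. Then $q$ defines a monad
\[
U\otimes\cO(-1)\longrightarrow\cO^{2d+2}\longrightarrow U^*\otimes\cO(1)
\]
on $\mathbb P^2$, whose cohomology is a rank two bundle $E$ with $c_1=0$ and $c_2=d$ \cite{Bar}. The link between such monads and Pfaffian equations for nets was made by Ottaviani \cite{Ott}. The monad gives $H^1(E(2))\cong U/L_2$, and $\chi(E(2))=12-d$. Hence $h^0(E(2))=12-\dim L_2$, and condition (2) says that $E(2)$ has a nonzero section. If the zero scheme of the section is finite, it has length $d+4$.

\section{Smoothable nets and commuting matrices}\label{sec:gale}

\begin{defn}
A \emph{Gale datum} consists of an $n$-dimensional space $M$ with a nondegenerate symmetric form $\langle\,,\rangle$, two commuting self-adjoint operators $x$ and $y$, and a vector $v$ such that $v,xv,yv$ are linearly independent and orthogonal to $v$. Its net is given by the forms $\langle a,b\rangle$, $\langle xa,b\rangle$, $\langle ya,b\rangle$ on $\{v,xv,yv\}^\perp/kv$.
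\end{defn}

We do not require $v$ to generate $M$.

\begin{prop}\label{prop:gale}
The nets of Gale data form a dense subset of $\Sigma$.
\end{prop}

\begin{proof}
For a general marking of $k^n$, the form $\langle a,b\rangle=\lambda_0(ab)$ is nondegenerate. Then $\lambda_1=\langle x,\cdot\rangle$ and $\lambda_2=\langle y,\cdot\rangle$ for some $x,y\in k^n$. Multiplication by $x$ and $y$, with $v=1$, is a Gale datum with the same net. By Lemma~\ref{lem:sigma}, it remains to show that the net of every Gale datum lies in $\Sigma$.

Fix $M$ and its form. The data whose nets lie in $\Sigma$ form a closed subset of the variety of all data, so it is enough to treat a dense set. The functions $\langle v,v\rangle$, $\langle xv,v\rangle$, $\langle yv,v\rangle$ have independent differentials with respect to $v$. Hence the projection from the variety of data to the variety of commuting pairs is smooth, and therefore open. By Corollary~\ref{cor:commuting}, we may assume that $x$ and $y$ are diagonal in an orthonormal basis $\epsilon_1,\dots,\epsilon_n$.

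With $x$ and $y$ fixed, the admissible vectors $v=\sum v_i\epsilon_i$ form a smooth variety with tangent space $\{v,xv,yv\}^\perp$. If $v_i=0$, this tangent space contains $\epsilon_i$. So we may also assume that every $v_i$ is nonzero. Make $M$ into a copy of $k^n$ with primitive idempotents $v_i\epsilon_i$, and mark it by $\langle v,\cdot\rangle$, $\langle xv,\cdot\rangle$, $\langle yv,\cdot\rangle$. Its net is the net of the datum, which therefore lies in $\Sigma$.
\end{proof}

We now solve the commutation equations. An invertible affine substitution in $(x,y)$ takes a Gale datum to a Gale datum. If the net is $(\one,X,Y)$, it acts by the same substitution on $(X,Y)$. Such substitutions preserve $\Sigma$ and the spaces $L_i$.

\begin{prop}\label{prop:normal}
The net $(\one,X,Y)$ comes from a Gale datum if and only if, after an invertible affine substitution in $(X,Y)$, there are vectors $a,b\in U$ and scalars $\alpha_1,\alpha_2,\gamma_1,\gamma_2$ such that
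\begin{equation}\label{eq:normal}
[X,Y]=ba^T-ab^T,\qquad (Y^2-\gamma_2X-\alpha_2)\,a=(X^2-\gamma_1Y-\alpha_1)\,b .
\end{equation}
\end{prop}

\begin{proof}
Take a Gale datum with net $(\one,X,Y)$. Inside the nondegenerate space $v^\perp/kv$, the plane spanned by $xv$ and $yv$ has nondegenerate orthogonal complement, so it is itself nondegenerate. After a linear substitution, the vectors $e_1=xv$ and $e_2=yv$ are isotropic and $\langle e_1,e_2\rangle=1$.

Replacing $x$ by $x-t$ subtracts $2t$ from $\langle xyv,xv\rangle$. It does not change $\langle xyv,yv\rangle$ or the previous normalization. The same holds with $x$ and $y$ exchanged, so we may assume that $xyv$ is orthogonal to $e_1$ and $e_2$. Since $\langle xyv,v\rangle=1$, we can write $xyv=w+\alpha_0v$ with $w$ isotropic. Thus $M$ is the orthogonal sum of $U$ and two hyperbolic planes with bases $v,w$ and $e_1,e_2$. By self-adjointness, the operators have the following form, where $u\in U$:
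\begin{align*}
xv&=e_1, & yv&=e_2,\\
xe_1&=a+\gamma_1e_2+\alpha_1v, & ye_1&=w+\alpha_0v,\\
xe_2&=w+\alpha_0v, & ye_2&=b+\gamma_2e_1+\alpha_2v,\\
xu&=Xu+\langle a,u\rangle e_2+\langle a',u\rangle v, & yu&=Yu+\langle b,u\rangle e_1+\langle b',u\rangle v,\\
xw&=a'+\alpha_0e_1+\alpha_1e_2+\beta_1v, & yw&=b'+\alpha_2e_1+\alpha_0e_2+\beta_2v .
\end{align*}
Here $a,a',b,b'\in U$, and the Greek letters are scalars.

Conversely, for any values of the parameters these formulas define self-adjoint operators with $xyv=yxv$. They commute if and only if $\langle xm,ym'\rangle=\langle ym,xm'\rangle$ for all $m,m'\in M$. This is automatic when one argument is $v$, and the other pairs give
\[
\begin{array}{c|l@{\qquad}c|l}
(u,u')&[X,Y]=ba^T-ab^T & (e_1,e_2)&2\alpha_0=\langle a,b\rangle+\gamma_1\gamma_2\\
(e_1,u)&a'=Ya+\gamma_1b & (e_1,w)&\beta_1=\langle a,b'\rangle+\gamma_1\alpha_2\\
(e_2,u)&b'=Xb+\gamma_2a & (e_2,w)&\beta_2=\langle b,a'\rangle+\gamma_2\alpha_1\\
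(w,u)&Ya'+\alpha_1b=Xb'+\alpha_2a & &
\end{array}
\]
Five of these equations determine $a',b',\alpha_0,\beta_1,\beta_2$. After substitution, the remaining two are \eqref{eq:normal}. When they hold we have a Gale datum, and its net is $(\one,X,Y)$ because $\{v,e_1,e_2\}^\perp=kv\oplus U$.
\end{proof}

\section{The variety of relations}\label{sec:relations}

For a polynomial $f(x,y)$ of degree at most $2$, define $f(X,Y)$ by evaluating $xy$ as $\frac12(XY+YX)$. This is compatible with affine substitutions. The nonzero pairs $(f,g)$ of such polynomials, up to scaling, form a $\mathbb P^{11}$. Let $\mathcal S$ be the variety of tuples $(X,Y,a,b,[f,g])$, with $X$ and $Y$ symmetric and $a,b\in U$, such that
\begin{equation}\label{eq:S}
[X,Y]=ba^T-ab^T,\qquad f(X,Y)\,a+g(X,Y)\,b=0 .
\end{equation}
The first equation is preserved by $SL_2$ acting on $(X,Y)$, by $SL_2$ acting on $(a,b)$, and by adding scalars to $X$ and $Y$. With the induced changes of $(f,g)$, these operations act on $\mathcal S$.

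\begin{lemma}\label{lem:image}
A pair $(X,Y)$ lies in the image of $\mathcal S$ if and only if $\dim L_0\leq2$ and $\dim L_2\leq11$.
\end{lemma}

\begin{proof}
If $[X,Y]=0$, both statements hold, with $a=b=0$. Otherwise, $[X,Y]$ has rank $2$ exactly when it equals $ba^T-ab^T$ for some $a$ and $b$, which then form a basis of $L_0$. In that case $L_2$ is spanned by the twelve vectors $\varphi(X,Y)a$ and $\varphi(X,Y)b$, where $\varphi$ runs over the monomials of degree at most $2$. The second equation of \eqref{eq:S} is a linear dependence among these vectors.
\end{proof}

Proposition~\ref{prop:normal} applies only to sufficiently general relations. The next result shows that this is enough.

\begin{prop}\label{prop:dominant}
Every irreducible component of $\mathcal S$ has dimension $\binom d2+3d+11$ and dominates $\mathbb P^{11}$.
\end{prop}

\begin{proof}
The variety $\mathcal S$ is defined by $\binom d2+d$ equations in a smooth variety of dimension $d(d+1)+2d+11$. So each component has dimension at least $\binom d2+3d+11$. It suffices to show that the fiber over every point $[f,g]$ has dimension at most $\binom d2+3d$.

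Let $m=\max(\deg f,\deg g)$. Using the two actions of $SL_2$, we may assume that $x^m$ occurs in $f$. Give weight $2$ to the entries of $X$ and $a$, and weight $1$ to the entries of $Y$ and $b$. The first equation of \eqref{eq:S} is homogeneous, and the top weight part of the second is a nonzero multiple of $X^ma$. Passing to an initial ideal for positive weights preserves dimension. Hence the dimension of the fiber is at most that of
\[
\{(X,Y,a,b): [X,Y]=ba^T-ab^T,\ X^ma=0\}.
\]
Stratify this set by the Jordan type of $X$, with the eigenvalue $0$ distinguished. If $X$ has $t$ distinct nonzero eigenvalues, then $\dim\ker X^m\leq d-t$. By Lemma~\ref{lem:jordan}, the stratum has dimension at most
\[
\Big(\tbinom d2+d+t\Big)+(d-t)+d=\tbinom d2+3d. \qedhere
\]
\end{proof}

\begin{prop}\label{prop:sufficient}
For every point of $\mathcal S$, the net $(\one,X,Y)$ lies in $\Sigma$.
\end{prop}

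\begin{proof}
Since $\Sigma$ is closed, Proposition~\ref{prop:dominant} allows us to assume that $(f,g)$ is general. The quadratic parts of $f$ and $g$ then span a general pencil of binary quadrics, and such a pencil is spanned by two squares. Using the two actions of $SL_2$ and scaling, we make the quadratic parts of $f$ and $g$ equal to $y^2$ and $-x^2$. Adding scalars to $Y$ and $X$ removes the term $y$ from $f$ and the term $x$ from $g$. Now \eqref{eq:S} has the form \eqref{eq:normal}, so Propositions~\ref{prop:normal} and~\ref{prop:gale} apply.
\end{proof}

We will also need examples, which we build from matrices of Calogero--Moser type.

\begin{lemma}\label{lem:example}
There is a point of $\mathcal S$ at which $X$ and $Y$ have no common eigenvector and $L_0,L_1,L_2$ have dimensions $2$, $\min(d,6)$, $\min(d,11)$.
\end{lemma}

\begin{proof}
Take $a,b\in U$, a scalar $t$, and points $p_i=(x_i,y_i)$ for $1\leq i\leq d$, with the $x_i$ distinct. Put
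\[
X=\operatorname{diag}(x_1,\dots,x_d),\qquad Y_{ii}=y_i,\qquad Y_{ij}=t^2\,\frac{b_ia_j-a_ib_j}{x_i-x_j}\quad(i\neq j).
\]
Then $[X,Y]=t^2(ba^T-ab^T)$. Fix general conics $f$ and $g$, and consider the $d$ equations $f(X,Y)a+g(X,Y)b=0$ in these parameters. One solution has $t=0$, general points $p_i$, and $(a_i,b_i)=(g(p_i),-f(p_i))$.

At this solution the pairs $(a_i,b_i)$ are pairwise independent. The vectors $\varphi(X,Y)a$ and $\varphi(X,Y)b$ list the values of $\varphi g$ and $-\varphi f$ at the points $p_i$. For $\deg\varphi\leq0,1,2$ these polynomials span spaces of dimensions $2,6,11$, so the vectors span spaces of dimensions $2$, $\min(d,6)$, $\min(d,11)$. No solution has larger spans, so these properties hold on an open set of solutions.

The derivative of the equations with respect to $a$ is the invertible matrix $\operatorname{diag}(f(p_i))$. Hence this open set contains solutions with $t\neq0$. For such a solution, $(X,Y,ta,tb,[f,g])$ lies in $\mathcal S$ and the $L_i$ have the stated dimensions. The eigenvectors of $X$ are coordinate vectors and every off-diagonal entry of $Y$ is nonzero, so there is no common eigenvector.
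\end{proof}

\section{Singular nets}\label{sec:singular}

We show that for $d\leq11$ every net with $\rk\omega_q\leq2d+2$ is a limit of regular nets with the same property. The method is to fix $q_0$ and $q_1$, so that the form $\theta$ in \eqref{eq:rank} depends linearly on $q_2$.

\subsection{Pencils}
Let $(q_0,q_1)$ be a pair of symmetric forms with no common kernel on a space $U'$ of dimension $m\leq11$. On $\mathbb P^1$, consider the complex
\[
\mathcal R=\big[\,U'\otimes\cO(-1)\xrightarrow{\ sq_0+tq_1\ }U'^*\otimes\cO\,\big]
\]
in degrees $-1$ and $0$. Its cokernel is $\mathcal V\oplus T$, where $\mathcal V=\bigoplus_{i=1}^c\cO(j_i)$ and $T$ is a torsion sheaf, say of length $\rho$ and supported at $h$ points. By symmetry its kernel is $\mathcal V^*(-1)$. Since there is no common kernel, each $j_i\geq1$. Comparing degrees gives $m=\rho+\sum(2j_i+1)$, so $c\leq3$.

By Kronecker's classification, the $j_i$ and $T$ determine the pair up to $GL(U')$ \cite[Chapter XII]{Gan}. Fixing the $j_i$ and the partitions which describe the stalks of $T$ therefore divides these pairs into finitely many strata, each a family of orbits with $h$ parameters.

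Let $K'=\{(u,u'):q_0u=q_1u'\}$, which has dimension $m$. Let $\varepsilon$ be the dimension of the cokernel of the linear map
\[
\Theta\colon\Sym^2U'^*\to\textstyle\bigwedge^2K'^*,\qquad q_2\mapsto\theta|_{K'} .
\]
Finally, put $\delta=c+\rho-h\geq0$.

\begin{lemma}\label{lem:pencil}
\begin{enumerate}
\item The number $\varepsilon$ is constant on each stratum, and the stratum has codimension at least $\varepsilon+\delta$ in the space of pairs.
\item The $\beta\in U'^*$ for which $\beta(u)$ and $\beta(u')$ are linearly dependent functions on $K'$ form a set of dimension at most $\delta+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The symmetric and alternating parts of $\mathcal R\otimes\mathcal R$ give complexes
\begin{align*}
(\Sym^2\mathcal R)(1)&=\big[\,\textstyle\bigwedge^2U'\otimes\cO(-1)\to U'\otimes U'^*\otimes\cO\to\Sym^2U'^*\otimes\cO(1)\,\big],\\
(\textstyle\bigwedge^2\mathcal R)(2)&=\big[\,\Sym^2U'\otimes\cO\to U'\otimes U'^*\otimes\cO(1)\to\textstyle\bigwedge^2U'^*\otimes\cO(2)\,\big].
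\end{align*}
Their terms have no $H^1$, so in each case the hypercohomology $\mathbb H^0$ is the cokernel of the last map on global sections. For the first complex, this is the normal space to the orbit of $(q_0,q_1)$. For the second, its dual is the space of triples of skew matrices $(\phi_0,\phi_1,\phi_2)$ with
\[
q_0\phi_0+q_1\phi_1=q_0\phi_1+q_1\phi_2=0.
\]
On the other hand, an element $\left(\begin{smallmatrix}\phi_0&\psi\\-\psi^T&\phi_2\end{smallmatrix}\right)$ of $\bigwedge^2(U'\oplus U')$ annihilates every $\theta$ exactly when $\psi$ is skew. It then lies in $\bigwedge^2K'$ exactly when the displayed equations hold with $\phi_1=-\psi$. So $\mathbb H^0$ of the second complex has dimension $\varepsilon$.

In the derived category of $\mathbb P^1$ we have $\mathcal R\cong\mathcal V\oplus T\oplus\mathcal V^*(-1)[1]$. Writing $\ell$ for length, we obtain
\begin{align*}
\codim(\text{orbit})&=h^0\big((\Sym^2\mathcal V)(1)\big)+c\rho+\ell(\Sym^2T)+h^1(\mathcal V\otimes\mathcal V^*),\\
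\varepsilon&=h^0\big((\textstyle\bigwedge^2\mathcal V)(2)\big)+c\rho+\ell(\textstyle\bigwedge^2T)+h^1(\mathcal V\otimes\mathcal V^*(1)).
\end{align*}
Both numbers are constant on the stratum. The first terms differ by $\sum(2j_i+2)-\binom c2$, which is at least $c$. The third terms differ by $\rho$, because $T$ is a direct sum of cyclic modules. The fourth terms differ by a nonnegative number. Hence the orbit has codimension at least $\varepsilon+c+\rho$, and the stratum has codimension at least $\varepsilon+c+\rho-h$.

(2) Suppose that $s\beta(u)+t\beta(u')$ vanishes on $K'$, with $(s,t)\neq(0,0)$. Then $(s\beta,t\beta)=(q_0p,-q_1p)$ for some $p\in U'$. This vector $p$ lies in $\ker(tq_0+sq_1)$, and together with $(s,t)$ it determines $\beta$. The kernel has dimension $c$ for all but $h$ points of $\mathbb P^1$, and dimension at most $c+\rho-h+1$ at those points.
\end{proof}

\subsection{Density of the regular nets}

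\begin{prop}\label{prop:dense}
For $d\leq11$, the regular nets are dense in the variety of nets with $\rk\omega_q\leq2d+2$.
\end{prop}

\begin{proof}
Skew $N\times N$ matrices of rank at most $2r$ have codimension $\binom{N-2r}2$, where we put $\binom a2=0$ for $a<2$. Hence every component of our variety has codimension at most $\binom{d-2}2$ in the space of nets. Suppose that a component $\mathcal Y$ consists of singular nets, and let $q$ be a general point of it. We will show that the codimension of $\mathcal Y$ is too large.

Since $\mathcal Y$ is $GL_3$-invariant, $q_0$ has maximal rank among the members of the net. It follows that $q_2$ vanishes on $\ker q_0\times\ker q_0$, since otherwise $q_0+tq_2$ would have larger rank for general $t$. Let $Z$ be the common kernel of $q_0$ and $q_1$, and let $z=\dim Z$. Write $U=Z\oplus U'$ and use the notation above for the pair induced on $U'$, so that $m=d-z$. We count the conditions on $q$ in three steps.

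First, $Z$ varies in a Grassmannian of dimension $zm$, and $d(d+1)-m(m+1)-zm=z(d+1)$. By Lemma~\ref{lem:pencil}(1), the pair $(q_0,q_1)$ satisfies at least $z(d+1)+\varepsilon+\delta$ conditions.

Next fix this pair. The form $q_2$ consists of a block on $Z$, a map $\beta\colon Z\to U'^*$, and a form $q_2'$ on $U'$. The first block vanishes, which is $\binom{z+1}2$ conditions. Thus $Z^2$ is isotropic for $\theta$ in $K=Z^2\oplus K'$. Let $r$ be the rank of the map $Z^2\to K'^*$ given by $\theta$; this map depends only on $\beta$. If $z\geq1$ and $r\leq1$, then Lemma~\ref{lem:pencil}(2), applied to the image of one basis vector of $Z$, imposes at least $d-z-1-\delta$ conditions on $\beta$.

Finally fix $\beta$, and let $K''\subset K'$ be the subspace orthogonal to $Z^2$. It has dimension $m-r$. By \eqref{eq:isotropic} and \eqref{eq:rank}, the restriction of $\Theta(q_2')$ to $K''$ has rank at most $2(z+1-r)$. The linear map $q_2'\mapsto\Theta(q_2')|_{K''}$ has cokernel of dimension at most $\varepsilon$. So this imposes at least $\binom{d-3z+r-2}2-\varepsilon$ conditions on $q_2'$.

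Altogether,
\[
\codim\mathcal Y\ \geq\ z(d+1)+\binom{z+1}2+\binom{d-3z+r-2}2+\delta,
\]
and the last term may be replaced by $d-z-1$ when $z\geq1$ and $r\leq1$. If $z=0$, then $\delta\geq c\geq1$ because the net is singular. Table~\ref{tbl:bounds} lists the resulting bounds.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l||c|c|c|}
\hline
case & lower bound for $\codim\mathcal Y$ & $d=9$ & $d=10$ & $d=11$\\
\hline
$z=0$ & $1+\binom{d-2}2$ & 22 & 29 & 37\\
$z=1$, $r=2$ & $d+2+\binom{d-3}2$ & 26 & 33 & 41\\
$z=1$, $r\leq1$ & $2d+\binom{d-5}2$ & 24 & 30 & 37\\
$z=2$, $r\geq2$ & $2d+5+\binom{d-6}2$ & 26 & 31 & 37\\
$z=2$, $r\leq1$ & $3d+2+\binom{d-8}2$ & 29 & 33 & 38\\
$z\geq3$ & $3d+9$ & 36 & 39 & 42\\
\hline
\multicolumn{2}{|l||}{upper bound $\binom{d-2}2$} & 21 & 28 & 36\\
\hline
\end{tabular}
\medskip
\caption{Codimension of a component consisting of singular nets.}\label{tbl:bounds}
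\end{table}

The first two bounds exceed $\binom{d-2}2$ by $1$ and $5$. The other four are at least $2d$, which exceeds $\binom{d-2}2$ for $d\leq8$, and the table covers $9\leq d\leq 11$. In every case we have a contradiction.
\end{proof}

\section{Algebras which degenerate to a simple net}\label{sec:lifts}

\begin{prop}\label{prop:lifts}
Let $B$ be a marked algebra whose net $q$ is simple. Then either $B\cong A_q$, or $B$ is generated by two elements.
\end{prop}

\begin{proof}
Choose the marking so that $q=(\one,X,Y)$ is as in the definition of a simple net. The space $B_1$ contains no nonzero ideal. Indeed, an element of such an ideal maps to the kernel of $q_0$, so it is a scalar, and hence zero. Dually, the $\lambda_i$ generate $B^*$ as a $B$-module. For each maximal ideal $\m$, the space $(0:\m)$ is dual to $B^*/\m B^*$, so it has dimension at most $3$. Let $\tau$ be the largest of these dimensions, attained at $\m$, and identify $U$ with $B_1\cap\m$.

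\emph{Case $\tau=3$.} Here $\m=U\oplus(0:\m)$, and we can write $uu'=\mu(u,u')+q(u,u')$ for $u,u'\in U$. By associativity, $q_i(\mu(u,u'),u'')$ is symmetric in its three arguments for each $i$. This gives $\mu(Xu,u')=X\mu(u,u')$ and $\mu(Yu,u')=Y\mu(u,u')$, and therefore
\[
XY\mu(u,u')=\mu(Xu,Yu')=YX\mu(u,u').
\]
So $X$ and $Y$ preserve the span of the values of $\mu$ and commute on it. They have no common eigenvector, so $\mu=0$ and $B\cong A_q$.

\emph{Case $\tau=2$.} We show that this cannot occur. The forms $\lambda_i(bb')$ define a triple $\tilde q$ on the $B$-module $M=\m/(0:\m)$, which contains $U$ as a hyperplane. They have no common kernel on $M$, because $b\m\subset B_1$ implies $b\m=0$.

We claim that $\rk\omega_{\tilde q}\leq2d+2$. For this claim alone we may replace the $\lambda_i$ by general linear combinations. Then $\lambda_0$ and $\lambda_1$ generate $B^*$, so $\lambda_2=x\lambda_0+y\lambda_1$ for some $x,y\in B$. Direct substitution shows that the subspace $\{m_1=ym_2+xm_3\}$ of $M^3$ is isotropic for $\omega_{\tilde q}$. It has codimension $d+1$, which proves the claim.

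Since $\omega_q$ is a restriction of $\omega_{\tilde q}$, we get $\dim L_0\leq2$. As $\dim L_1\geq6$, it follows that $\dim L_0=2$ and that the map $(\one,X,Y)\colon L_0^3\to U$ is injective. In particular $\omega_q$ and $\omega_{\tilde q}$ have the same rank, so
\[
\ker\omega_q=\{(Yu,Xu,u):[X,Y]u=0\}
\]
is contained in $\ker\omega_{\tilde q}$. Write $M=U\oplus kt$ with $\tilde q_0(t,U)=0$. Define $a,b\in U$ by $\tilde q_1(t,u)=a^Tu$ and $\tilde q_2(t,u)=b^Tu$. Pairing $\ker\omega_q$ with $t$ in each of the three blocks shows that $a$, $b$ and $Ya-Xb$ are orthogonal to $\ker[X,Y]$. So they lie in $L_0$, and injectivity gives $a=b=0$. Now $\omega_{\tilde q}$ is the direct sum of $\omega_q$ and a $3\times3$ block, which must vanish. Thus $t$ is in the common kernel of $\tilde q$, a contradiction.

\emph{Case $\tau=1$.} The absence of a common eigenvector means that $q_0u,q_1u,q_2u$ span a space of dimension at least $2$ for every $u\neq0$. This is unaffected by a change of marking, so we may assume that $\lambda_0$ generates $B^*$. Write $\lambda_1=x\lambda_0$ and $\lambda_2=y\lambda_0$.

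Suppose that $k[x,y]\neq B$. The orthogonal complement of $k[x,y]$ under the form $\lambda_0(bb')$ is nonzero and stable under $x$ and $y$. It therefore contains a common eigenvector $t$ of $x$ and $y$. Then $t\in B_1$, and $q_1(t,\cdot)$ and $q_2(t,\cdot)$ are multiples of $q_0(t,\cdot)$. Hence $t$ is a scalar. So $x$ is a scalar, contradicting the independence of $\lambda_0$ and $\lambda_1$. Thus $B=k[x,y]$.
\end{proof}

\section{Proofs of main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The two matrices in the statement have column spaces $L_0$ and $L_2$, since $YXC=XYC-C^2$. The conditions are sufficient by Lemma~\ref{lem:image} and Proposition~\ref{prop:sufficient}.

For necessity, consider the open set of nets with $q_0$ nondegenerate. With $X=q_0^{-1}q_1$ and $Y=q_0^{-1}q_2$, the two conditions are closed on this set. They hold for the nets of Gale data by Proposition~\ref{prop:normal} and Lemma~\ref{lem:image}, and these nets are dense in $\Sigma$ by Proposition~\ref{prop:gale}.
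\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eleven}]
For $d\leq11$, condition (2) of Theorem~\ref{thm:main} is vacuous. So by \eqref{eq:rank}, the closed sets $\Sigma$ and $\{\rk\omega_q\leq2d+2\}$ contain the same regular nets. These nets are dense in the first set by Lemma~\ref{lem:sigma}, and in the second by Proposition~\ref{prop:dense}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
Put $e=\min(d,11)$. The nets in $\Sigma$ with $q_0$ nondegenerate, $\dim L_0=2$ and $\dim L_2=e$ form an open subset, which is dense by Lemmas~\ref{lem:sigma} and~\ref{lem:example}. Consider the fiber of $\mathcal S$ over such a net $(\one,X,Y)$. It consists of an $SL_2$-orbit of pairs $(a,b)$ and, for each pair, a $\mathbb P^{11-e}$ of relations. By Proposition~\ref{prop:dominant},
\[
\dim\Sigma=\tbinom{d+1}2+\Big(\tbinom d2+3d+11\Big)-(14-e)=d^2+3d-3+e .
\]
Now $R\cap G$ is the product of $\mathbb A^d$ with the quotient by $GL_3$ of the set of linearly independent triples in $\Sigma$. It is therefore irreducible of dimension $d(d+4)-12+e$, while $\dim R=d(d+4)$.
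\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equations}]
Lemma~\ref{lem:example} and Proposition~\ref{prop:sufficient} give a simple smoothable net, so $\Omega$ meets $R\cap G$. Let $J\in\Omega$, and let $q$ be the net of $\initial(J)$. By Proposition~\ref{prop:lifts}, the quotient by $J$ is isomorphic to $A_q$ or has two generators. In the first case $J\in G$, and in the second $J\in R$ by Fogarty's theorem \cite{Fog}. In both cases, $J\in R$ whenever $A_q$ is smoothable. Conversely, if $J\in R$, then its degeneration $\initial(J)$ lies in $R$. So $J\in R$ if and only if $q$ satisfies the conditions of Theorem~\ref{thm:main}.
\end{proof}

We close with a consequence for arbitrary nets. The \emph{border rank} of $q$ is the least $r$ such that $q$ is a limit of nets $\sum_{i=1}^r\ell_i^2\otimes p_i$, with $\ell_i\in U^*$ and $p_i\in k^3$.

\begin{cor}\label{cor:border}
If $q$ has border rank at most $d+1$, then $A_q$ is smoothable. If $A_q$ is smoothable, then $q$ has border rank at most $d+3$.
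\end{cor}

\begin{proof}
A general sum of $d+1$ terms is the restriction of a diagonal net on $k^{d+1}$ to a general hyperplane. So it has the form $(\one,X,Y)$, where $\left(\begin{smallmatrix}X&a\\a^T&\alpha\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}Y&b\\b^T&\beta\end{smallmatrix}\right)$ commute for some $a,b,\alpha,\beta$. Then $[X,Y]=ba^T-ab^T$ and $(Y-\beta)a=(X-\alpha)b$, so Proposition~\ref{prop:sufficient} applies.

The net of a marking of $k^n$ can be computed on the elements of $B_1$ whose last coordinate vanishes. It is therefore a sum of $n-1=d+3$ terms, and Lemma~\ref{lem:sigma} gives the second statement.
\end{proof}

Adding variables which do not occur in a net leaves its border rank unchanged. Hence, for a nonsmoothable net, the least number of such variables which makes it smoothable determines its border rank to within $2$.

\section{Open questions}\label{sec:questions}

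\begin{itemize}
\item Which singular nets are smoothable when $d\geq12$? Is $\Sigma$ always defined by rank conditions on matrices which depend linearly on $q$? A first case is that of a regular net with one unused variable added.
\item Do the $4\times4$ Pfaffians of $C$ and the $12\times12$ minors in Theorem~\ref{thm:main} generate a radical ideal? Is $\Omega$ reduced?
\item For Hilbert function $(1,d,4)$ the Gale transform lies in $\mathbb P^3$, where finite Gorenstein schemes are still smoothable. Is there an analogue of Theorem~\ref{thm:main}? The proof of Proposition~\ref{prop:dominant} does not carry over, because the commutation equations for three symmetric matrices do not form a complete intersection.
\end{itemize}

\end{document}
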